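\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\fin}[1]{\mbox{}\hfill Q.E.D.#1\par\medskip}
\newcommand{\step}[2]{\medskip\noindent(#1) \emph{#2}\par\smallskip}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\aw}{\aleph_\omega}
\newcommand{\bW}{\bar W}

\begin{document}
\title{Mutual Stationarity at the $\aleph_n$ and $\sigma$-Projective Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
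\maketitle

\begin{abstract}
Koepke and Welch obtained inner models with measurable cardinals of Mitchell order $\omega_n$ from mutual stationarity at the $\aleph_n$. We show that their hypothesis rules out the core model below a Woodin cardinal, together with its relativizations to mouse operators. No assumption on cardinal arithmetic is needed.

\textbf{Theorem:} \emph{Let $1\le m<\omega$. Suppose that every sequence of stationary sets $S_n\subseteq\aleph_n\cap\Cof(\omega_m)$, $m<n<\omega$, is mutually stationary. Then $M_n^\sharp(x)$ exists for every $n$ and every bounded $x\subseteq\aw$. Moreover every $\sigma$-projective set of reals, that is, every set of reals in $L_{\omega_1}(\mathbb R)$, is determined.}
\end{abstract}

\section{Introduction}

Foreman and Magidor \cite{FM} devised mutual stationarity as a substitute for stationarity at singular cardinals. We show that, on the $\aleph_n$ and at a fixed uncountable cofinality, it is stronger than any finite number of Woodin cardinals.

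\begin{definition}
Let $(\kappa_n)$ be an increasing $\omega$-sequence of regular cardinals. Sets $S_n\subseteq\kappa_n$ are \emph{mutually stationary} if each structure in a countable language whose universe includes $\sup_n\kappa_n$ has an elementary substructure $X$ with $\sup(X\cap\kappa_n)\in S_n$ for all $n$.

$\MS_m$ says that all sequences of stationary sets $S_n\subseteq\omega_n\cap\Cof(\omega_m)$, $m<n<\omega$, are mutually stationary.
\end{definition}

By \cite{FM}, $\MS_0$ is a theorem of ZFC, while $\MS_1$ fails in $L$. Schindler \cite{Sch} extended the failure to core models. If the $\kappa_n$ may be chosen freely, the analogue of $\MS_1$ is equiconsistent with one measurable cardinal \cite{CFM,KW1}. This remains so for every second $\aleph_n$ \cite{Ko}. For consecutive cardinals the following is known.

\medskip
\noindent\textbf{Theorem} (Koepke and Welch \cite{KW}). \emph{If $\MS_m$ holds for some $m\ge1$, there is an inner model whose measurable cardinals of Mitchell order at least $\omega_{n-2}$ form a stationary subset of $\omega_n$, for all large $n$.}
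\medskip

Their method stops short of a cardinal $\kappa$ with $o(\kappa)=\kappa$. In the other direction, Ben-Neria \cite{BN} proved $\MS_m$ consistent relative to infinitely many supercompact cardinals. For different principles, in which the cofinality varies with $n$, the lower bounds in \cite{ACW,Ad} reach the sharp for a strong cardinal.

To state our result, define mouse operators $F_\alpha$ for $\alpha<\omega_1$, on sets $a$ that code $\alpha$:
\begin{itemize}
\item $F_0(a)=a^\sharp$.
\item $F_{\alpha+1}=F_\alpha^+$. Here $F^+(a)$ is the least sound iterable $a$-mouse $N$ that has a Woodin cardinal $\delta$ with $N=F(N|\delta)$.
\item For limit $\lambda$, $F_\lambda(a)$ is the least sound active iterable $a$-mouse extending all $F_\alpha(a)$, $\alpha<\lambda$.
\end{itemize}
Thus $F_n(a)=M_n^\sharp(a)$. In general $F_\alpha(a)$ is a mouse of class $S_\alpha$ in the sense of \cite{AMS}.

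\begin{theorem}\label{main}
Suppose $\MS_m$ holds for some $m\ge1$. Then $F_\alpha(x)$ exists and is $\aw$-iterable for every $\alpha<\omega_1$ and every bounded $x\subseteq\aw$ coding $\alpha$.
\end{theorem}

\begin{corollary}\label{det}
If $\MS_m$ holds for some $m\ge1$, then every $\sigma$-projective set of reals is determined. In particular PD holds.
\end{corollary}

Both follow from the next theorem. \emph{Core-like} premice (Definition \ref{corelike}) abstract the properties of $K|\aw$ that we use.

\begin{theorem}\label{nocore}
If $\MS_m$ holds for some $m\ge1$, there is no core-like premouse.
\end{theorem}

The proof in \cite{KW} compares $K$ with the collapse of a hull. That comparison is linear, so the mice singularizing the preimages of the $\aleph_n$ are eventually iterates of one mouse. Once extenders overlap, these mice can lie on different branches of a tree.

We make two changes. First, we use a witness to the failure of Woodinness at $\aw$ to choose, before the hull is given, cardinals $\lambda_j$ of $K$ that the main branch will eventually not overlap. They need not be cardinals of $V$, but weak covering lets the sets $S_n$ control the hull at $\lambda_j^{+K}$. Second, a pigeonhole argument replaces the computation of order types in the global $\square$ sequence.

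The scheme of the argument comes from \cite{FM,KW}. The interpolation of collapsing levels and the treatment of top extenders with small critical point adapt methods of \cite{MSS,SZ}. That a collapsing level at one successor cardinal determines its traces at smaller ones is also the idea behind the tree-like scales of Adolf and Ben-Neria \cite{ABN}. The author recalls that bounds at the level of one Woodin cardinal, and of PD, may have been announced by some of Adolf, Ben-Neria, Schindler and Zeman. No written account is known to the author, and no priority is claimed for those two levels.

We do not obtain $\mathrm{AD}^{L(\mathbb R)}$, and the exact strength of $\MS_m$ remains open. Section 2 collects the fine structure. Section 3 analyses hulls of a core-like premouse without using mutual stationarity. Section 4 proves the theorems; the core model theory that we import is stated there as Fact \ref{K}.

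\section{Fine structural prerequisites}

Fix a bounded $x\subseteq\aw$. Premice are Mitchell--Steel premice over $x$, or over its image under a transitive collapse. Notation follows \cite{St10}, except that we write $\Sigma_r$ for $\mathrm r\Sigma_r$. A \emph{$\Sigma_r$ function} of $M$ may use parameters; for $r=0$ we mean an element of $M$. Type 3 premice are squashed for fine structural purposes.

\emph{Iterable} means iterable for finite stacks of normal trees of length $<\aw$. A premouse is \emph{countably iterable above $\delta$} if its countable elementary substructures are $(\omega_1+1)$-iterable above the preimage of $\delta$. We fix a large regular $\theta$ and a wellordering of $H_\theta$.

\begin{lemma}[Condensation; {\cite[Theorem 1.1]{Sl}}]\label{cond}
Let $H,M$ be $r$-sound premice with $M$ iterable, and let $\lambda$ be a cardinal of both. Suppose that $\rho_{r+1}(H)\le\lambda<\rho_r(H)$, that $H$ is $\lambda$-sound, and that $\sigma:H\to M$ is $r$-lifting with $\sigma\res\lambda=\mathrm{id}$. Then one of the following holds:
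\begin{enumerate}
\item[(i)] $H\lhd M$;
\item[(ii)] $\rho_{r+1}(H)=\rho_{r+1}(M)$, $H$ is the $\lambda$-core of $M$, and $\sigma$ is the core map.
\end{enumerate}
\end{lemma}

The other alternatives in \cite{Sl} occur only when $\lambda$ is not a cardinal of $M$. Our maps $\sigma$ will be factor maps of $r$-ultrapowers, and these are $r$-lifting.

We verify $\lambda$-soundness by the usual criterion. Suppose $H=\Hull^H_{r+1}(\lambda\cup q)$, where $q$ is a finite set of ordinals $\ge\lambda$. Suppose also that $q$ is \emph{solid}: for each $\alpha\in q$, the $\Sigma_{r+1}$ theory of $\alpha\cup(q\setminus(\alpha+1))$ belongs to $H$. Then $H$ is $\lambda$-sound and $q=p_{r+1}(H)\setminus\lambda$. Solidity is preserved by $r$-embeddings.

\begin{lemma}[Dodd solidity, due to Steel; see \cite{Sc95,Sl}]\label{dodd}
Let $B$ be a $1$-sound iterable premouse of type 2, with top extender $G$ and $\kappa=\crit(G)$. There is a finite set $t$ such that:
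\begin{enumerate}
\item[(i)] every element of $B$ is $i_G(f)(a,t)$ for some $f\in B|\kappa^{+B}$ and some finite $a\subseteq\max(\rho_1(B),\kappa^{+B})$;
\item[(ii)] $G\res(\alpha\cup(t\setminus(\alpha+1)))\in B$ for each $\alpha\in t$.
\end{enumerate}
\end{lemma}

Tame mice satisfy $\square_\kappa$ at all their cardinals \cite{SZ}; see \cite{Fu} for the change of indexing. We use this only in the next lemma. The embedding there need not belong to $W$.

\begin{lemma}\label{square}
Let $W$ be a tame premouse of height $\aw$ whose proper initial segments are iterable. Let $e:W|\kappa^{++W}\to W|\mu^{++W}$ be elementary, with $\crit(e)=\kappa$ and $e(\kappa)=\mu$. If $\cf(\kappa^{+W})>\omega$, then $e$ is continuous at $\kappa^{+W}$.
\end{lemma}

\pf Successors are computed in $W$. Let $\vec C\in W$ be a $\square_\kappa$ sequence. Suppose $\gamma=\sup e[\kappa^+]<\mu^+$, and put $D=e(\vec C)_\gamma$.

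For club many $\vartheta<\kappa^+$, the ordinal $\vartheta^*=\sup e[\vartheta]$ is a limit point of $D$. It is also either $e(\vartheta)$ or a limit point of $e(C_\vartheta)$. By coherence $D\cap\vartheta^*=e(C_\vartheta)\cap\vartheta^*$. This set has order type $\sup e[\ot(C_\vartheta)]=\ot(C_\vartheta)\le\kappa$. These order types increase strictly with $\vartheta$, so all of them are below $\kappa$. Hence $\ot(D)\le\kappa$, and $e(\vartheta)=\vartheta^*\in D$ for these $\vartheta$.

For $\mu<\zeta<\mu^+$, let $b_\zeta:\mu\to\zeta$ be the $W$-least bijection. If $\kappa<\vartheta<\kappa^+$, then $b_{e(\vartheta)}[\kappa]=e[\vartheta]$, which has order type $\vartheta$. So the set $\{\ot(b_\zeta[\kappa]):\mu<\zeta\in D\}$ is cofinal in $\kappa^+$. It belongs to $W$ and has size at most $\kappa$ there, a contradiction. \fin{}

\begin{definition}
Let $P$ be a passive premouse whose height $\delta$ is a limit of its cardinals. Let $A\subseteq\delta$ be amenable to $P$, and let $\kappa<\gamma$ be cardinals of $P$.

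We say $\kappa$ \emph{reflects $A$ to $\gamma$} if some $G$ on the $P$-sequence has $\crit(G)=\kappa$, $\nu(G)\ge\gamma$ and $i_G(A\cap\kappa)\cap\gamma=A\cap\gamma$. The set $A$ is \emph{unreflected} if no $\kappa$ reflects it to all larger cardinals of $P$. An \emph{$A$-cutpoint} is a successor cardinal $\lambda$ of $P$ such that no $\kappa<\lambda$ reflects $A$ to $\lambda$.
\end{definition}

\begin{lemma}\label{cut}
If $P$ is tame and $A$ is unreflected, the $A$-cutpoints are cofinal in $\delta$.
\end{lemma}

\pf Suppose that $\kappa_0$ reflects $A$ to all cardinals in $(\kappa_0,\kappa)$, and that $G$ witnesses that $\kappa$ reflects $A$ to $\gamma$. By the initial segment condition, the first statement has witnesses in $P|\kappa$. So in $\Ult(P,G)$, $\kappa_0$ reflects $i_G(A\cap\kappa)$ to $\gamma$. We may take a witness of natural length $\gamma$. It is indexed below $\lh(G)$, so it is on the $P$-sequence. Thus $\kappa_0$ reflects $A$ to $\gamma$.

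Now let $\lambda$ be a successor cardinal that is not an $A$-cutpoint. Let $\kappa_0$ be least reflecting $A$ to $\lambda$. Let $\gamma>\lambda$ be the least cardinal to which $\kappa_0$ does not reflect $A$. If some $\kappa\le\gamma$ reflected $A$ to $\gamma^+$, then $\kappa>\kappa_0$, and the first paragraph would give a contradiction. So $\gamma^+$ is an $A$-cutpoint. \fin{}

A premouse $Q\unrhd P$ \emph{kills} $\delta$ if it projects below $\delta$ or defines an unreflected set. This happens whenever $\delta$ is definably singular over $Q$. Indeed, if $Q$ does not project below $\delta$ and $f:\nu\to\delta$ is a definable cofinal partial map with $\nu<\delta$, then $\mathrm{ran}(f)\setminus(\nu+1)$ is unreflected.

The \emph{$Q$-structure} $Q(P)$ is a $\delta$-sound $Q\unrhd P$ such that $Q$ kills $\delta$, no proper initial segment of $Q$ does, $\delta$ is a strong cutpoint of $Q$, and $Q$ is countably iterable above $\delta$. It is unique if it exists, by comparison above $\delta$ \cite[\S6]{St10}.

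Suppose $M\unrhd P$ is tame and iterable, and either $\delta$ is a non-Woodin cardinal of $M$, or $M$ is $\delta$-sound and projects below $\delta$. Then $Q(P)\unlhd M$, because by tameness no extender overlaps $\delta$ before $\delta$ is killed.

\begin{definition}
$X\prec H_\theta$ is \emph{$k$-approachable} if $\omega_k\subseteq X$, $|X|=\omega_k$, and the following holds for each $n>k$. There are a set $\mathcal A_n\in X$ of size at most $\omega_n$ and an increasing cofinal function $c_n:\omega_1\to X\cap\omega_n$ such that $c_n\in\mathcal A_n$ and all proper initial segments of $c_n$ belong to $X$.
\end{definition}

\begin{definition}\label{corelike}
A premouse $W$ of height $\aw$ is \emph{core-like} if for some $k_0\ge2$ with $\sup x<\omega_{k_0}$ the following hold.
\begin{enumerate}
\item[(C1)] $W$ is tame, has no Woodin cardinals, and its proper initial segments are iterable.
\item[(C2)] $\cf(\lambda^{+W})\ge|\lambda|$ for every $W$-cardinal $\lambda\ge\omega_{k_0}$.
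\item[(C3)] If $k\ge k_0$ and $X$ is $k$-approachable with $W\in X$, then the collapse of $X\cap W$ is an initial segment of a normal iterate of $W$.
\item[(C4)] If $W\in Y\prec H_\theta$ and $|Y|=\omega_1$, then the collapse of $Y\cap W$ has a $Q$-structure.
\end{enumerate}
\end{definition}

\section{Hulls of the core model}

Throughout this section $W$ is core-like, as witnessed by $k_0$.

\begin{lemma}\label{Q}
$Q(W)$ exists.
\end{lemma}

\pf Let $Y$ be the union of a continuous $\in$-chain $(Y_\alpha)_{\alpha<\omega_1}$ of countable elementary substructures of $H_\theta$ containing $W$. Let $\pi$ invert the collapse of $Y$. Put $P=\pi^{-1}(W)$, let $\delta$ be its height, and let $R=Q(P)$.

\step{1}{If $\rho_{r+1}(R)<\delta\le\rho_r(R)$, then a $\Sigma_{r+1}$ function of $R$ singularizes $\delta$.}

Suppose not, and let $p=p_{r+1}(R)$. Take $\nu\in(\rho_{r+1}(R),\delta)$ so large that $J=\Hull^R_{r+1}((\nu+1)\cup p)$ contains the solidity witnesses for $p\setminus\delta$, and $p\cap\delta\subseteq\nu$. The theory of $J$ is not in $R$, so $J$ is cofinal in $\rho_r(R)$. By assumption $\gamma=\sup(J\cap\delta)<\delta$. In particular $\delta<\rho_r(R)$.

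Each ordinal below $\delta$ in $\Hull^R_{r+1}(\gamma\cup p)$ is a value of a function $f:[\xi]^{<\omega}\to\delta$ with $f\in J$ and $\xi<\gamma$. To see this, bound the witnesses to the Skolem function by an element of $J\cap\rho_r(R)$. Since $\delta$ is regular in $R$, this hull meets $\delta$ in $\gamma$. Its collapse is therefore $Q(P|\gamma)$, and it projects below $\gamma$. But $\gamma$ is a non-Woodin cardinal of $P$, so $Q(P|\gamma)\lhd P$, and it cannot project below $\gamma$. \fin{(1)}

Define $N$ and $r$ as follows.
\begin{itemize}
\item If $\delta$ is definably singular over $R$, let $N=R$, and let $r$ be least such that a $\Sigma_{r+1}$ function singularizes $\delta$.
\item Otherwise let $N=J_1(R)$, the next level above $R$, and let $r=0$. By (1), $R$ does not project below $\delta$, so $N$ contains an unreflected set.
\end{itemize}
In both cases $\delta\le\rho_r(N)$, and $\delta$ is regular for $\Sigma_r$ functions of $N$.

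Take a countable $Z\prec H_\theta$ containing the chain, $\pi$ and $N$. Then $Z\cap Y=Y_\alpha$ for some $\alpha$. Let $\pi_0:W_0\to W$ invert the collapse of $Y_\alpha\cap W$, and let $N_0$ be the collapse of $Z\cap N$. Since $N_0$ is obtained from $Q(W_0)$ by the rule above, $N_0$ and $\pi_0$ belong to $Y$.

Form $\tilde N=\Ult_r(N_0,\pi_0)$, using $\Sigma_r$ functions whose domains are elements of $W_0$. As $\pi_0$ is cofinal and the height of $W_0$ is regular for these functions, $\tilde N$ extends $W$ and that height is sent to $\aw$.

Suppose $\tilde N$ had a countable elementary substructure that is ill-founded or not iterable above the preimage of $\aw$. Then there would be one in $Y$. Its isomorphic copy in $\mathrm{HC}\cap Y$ is fixed by $\pi$, so it embeds into $\Ult_r(N_0,\pi^{-1}\circ\pi_0)$. That ultrapower has a weak $r$-embedding into $N$, which is countably iterable above $\delta$. This is a contradiction.

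The map $N_0\to\tilde N$ is an $r$-embedding and is cofinal in $\aw$. So it preserves the singularizing function or the unreflected set. In the first case it also preserves soundness above the height of $W_0$. Thus an initial segment of $\tilde N$ is $Q(W)$. \fin{}

Write $Q=Q(W)$. Let $k\ge k_0$, and let $X$ be $k$-approachable with $W\in X$. Let $\pi$ invert the collapse of $X$, let $\bW=\pi^{-1}(W)$, and let $\delta$ be the height of $\bW$. Then $\pi(\crit(\pi))=\omega_{k+1}$. By (C2) and approachability,
\begin{equation}\tag{$*$}
\cf(\mu^{+\bW})=\omega_1<\cf(\pi(\mu)^{+W})\quad\text{for all $\bW$-cardinals }\mu\ge\crit(\pi).
\end{equation}

Let $\mathcal T$ be the shortest normal tree whose last model extends $\bW$. Its extenders have lengths in $[\crit(\pi),\delta)$, and we regard it as a tree on $W|\omega_{k+3}$. There are two cases.

\medskip\noindent\textbf{Case A.} \emph{Some initial segment of the last model extends $\bW$ and projects below $\delta$.} Let $M$ be the shortest such segment, and let $d$ be least with $\rho_{d+1}(M)<\delta$.

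If $M$ is $(d+1)$-sound, put $B=M$ and let $b$ be the empty branch. Otherwise $M$ is the last model and the main branch drops. Let $B$ be the model to which it last drops, and let $b$ be the part of the branch from $B$ to $M$.

Either way, $B$ is $(d+1)$-sound and $M$ is $\delta$-sound. The map $i:B\to M$ is a $d$-embedding that preserves $p_{d+1}$, and $\rho_{d+1}(M)=\rho_{d+1}(B)$. Since $B$ has height at least $\omega_k$, its soundness gives $\rho_{d+1}(M)\ge\omega_k$.

\medskip\noindent\textbf{Case B.} \emph{Otherwise.} Then the main branch $b$ does not drop. Put $B=W|\omega_{k+3}$, let $M$ be the last model, and let $i:B\to M$ be the branch map. Here $\delta$ is a cardinal of $M$ and is not Woodin in $M$.

\begin{lemma}\label{Qbar}
If $\rho_{r+1}(Q)<\aw\le\rho_r(Q)$, then $\rho_{r+1}(Q)\ge\omega_k$. If $Q$ does not project below $\aw$, then $\pi^{-1}(Q)\lhd M$.
\end{lemma}

\pf In both cases $\pi^{-1}(Q)=Q(\bW)\unlhd M$. Equality holds just when $Q(\bW)$ projects below $\delta$. If it does, we are in Case A with $r=d$, and $\rho_{d+1}(M)\ge\omega_k$. \fin{}

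Suppose now that $Q$ does not project below $\aw$. Fix an unreflected $A\subseteq\aw$ definable over $Q$. Fix also an increasing sequence $(\lambda_j)_{j<\omega}$ of $A$-cutpoints above $\sup x$, cofinal in $\aw$. Put $\tau_j=\lambda_j^{+W}$.

For $\gamma<\tau_{j+1}$, let $D_j(\gamma)$ be the set of elements of $W|\tau_{j+1}$ definable there from $\gamma$ and ordinals below $\lambda_j$. Put
\[ g_j(\gamma)=\sup(D_j(\gamma)\cap\tau_j). \]
The set $D_j(\gamma)$ belongs to $W$ and has size $\lambda_j$ there, so $g_j:\tau_{j+1}\to\tau_j$. Note that $\gamma'\in D_j(\gamma)$ implies $g_j(\gamma')\le g_j(\gamma)$.

\begin{theorem}\label{unb}
Let $k\ge k_0$, and let $X$ be $k$-approachable with $W,A,(\lambda_j)_{j<\omega}\in X$. For all large $j$, if $C\subseteq X$ is club in $\sup(X\cap\tau_{j+1})$, then $g_j[C]$ is unbounded in $\sup(X\cap\tau_j)$.
\end{theorem}

\pf Let $\pi,\bW,\delta,B,b,M,i$ be as above. For the rest of this proof, $A,\lambda_j,\tau_j,D_j,g_j$ denote the preimages of these objects under $\pi$. For large $j$ we have $\cf(\tau_j)=\omega_1$, by $(*)$.

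It suffices to show that, for large $j$ and every countable $Z\prec H_\theta$ containing the objects under discussion,
\begin{equation}\tag{$**$}
g_j(\sup(Z\cap\tau_{j+1}))\ \ge\ \sup(Z\cap\tau_j).
\end{equation}
For given $C$ and $\eta<\tau_j$, we may then take $Z$ to contain $\eta$ and the club $\pi^{-1}[C]$.

We shall use the following observation twice.

\step{1}{Suppose $H\lhd\bW$, $\rho_{r+1}(H)=\lambda_{j+1}$ and $\gamma=\lambda_{j+1}^{+H}$. Then $\Hull^H_{r+1}(\lambda_j\cup p_{r+1}(H))\subseteq D_j(\gamma)$.}

Indeed, $H$ is the first level of height at least $\gamma$ that projects to $\lambda_{j+1}$. So $H$ and its standard parameter are definable from $\gamma$. \fin{(1)}

\step{2}{For large $j$, no extender $E$ used on $b$ satisfies $\crit(E)<\lambda_j<\nu(E)$.}

We may assume that the lengths of these extenders are cofinal in $\delta$. By Lemma \ref{Qbar}, $A\in M$. So $A$ is in the range of the branch map from some node of $b$ onwards. (If $M$ is of type 3 with $\nu(F^M)=\delta$, use the maps induced on the ultrapowers by the top extenders. Their ranges cover the unsquashed $M$.)

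Let $E$ be used after that node, with $\kappa=\crit(E)$. The remainder of the branch has critical point at least $\nu(E)$, so
\[ i_E(A\cap\kappa)\cap\nu(E)=A\cap\nu(E). \]
Suppose $\kappa<\lambda_j<\nu(E)$. Since $\lambda_j$ is a cardinal, the initial segment condition puts the trivial completion of $E\res\lambda_j$ on the $\bW$-sequence. It witnesses that $\kappa$ reflects $A$ to $\lambda_j$, which is impossible. The extenders used before that node have lengths bounded in $\delta$. \fin{(2)}

For large $j$, let $P_j$ be the first model along $b$ after which all critical points are at least $\lambda_j$; possibly $P_j=M$. Critical points are limit cardinals of $\bW$, so the map $P_j\to M$ is the identity on $\tau_j+1$. By (2), all generators of the map $B\to P_j$ lie below $\lambda_j$.

In Case A it follows, for large $j$, that $P_j$ is $\lambda_j$-sound and $\tau_j<\rho_d(P_j)$. We also take $j$ so large that $p_{d+1}(M)\cap\delta\subseteq\lambda_j$.

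Call $M$ \emph{exceptional} if we are in Case A, $d=0$, and $M$ is of type 2 with $\crit(F^M)<\delta$. Note that a premouse of type 1 extending $\bW$ cannot have $\crit(F^M)<\delta$.

\step{3}{In Case A, if $M$ is not exceptional, then $(**)$ holds for large $j$.}

Write $P=P_{j+1}$, $\lambda=\lambda_{j+1}$, $\tau=\tau_{j+1}$, $p=p_{d+1}(P)$ and $\gamma=\sup(Z\cap\tau)$. Let $\sigma:H\to P$ invert the collapse of
\[ \{f(a): f\in Z\text{ is a $\Sigma_d$ function of $P$, and }a\in[\lambda]^{<\omega}\}. \]
Thus $H$ is the $d$-ultrapower of the collapse $P^Z$ of $Z\cap P$ by the derived long extender of length $\lambda$. The map $P^Z\to H$ is a $d$-embedding, and $\sigma$ is the factor map.

The structure $H$ is a premouse. This could fail only if $d=0$, $P$ is of type 1 or 2, and the map $P^Z\to H$ is discontinuous at the successor of the critical point of the top extender. But if $d=0$ and $P$ is of type 1 or 2, then $\crit(F^P)>\lambda$, since $M$ is not exceptional. So the map is continuous there.

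Since $\tau<\rho_d(P)$, every $\Sigma_d$ function from $[\lambda]^{<\omega}$ to $\tau$ is bounded. So $\mathrm{ran}(\sigma)\cap\tau=\gamma$, and $\gamma=\lambda^{+H}$.

The premouse $P$ is generated by $\lambda\cup p$, and $p\setminus\lambda$ is solid. Both facts pass to $P^Z$ and then to $H$. So $H$ is $\lambda$-sound, with parameter $\sigma^{-1}(p\setminus\lambda)$. Now $P$ is its own $\lambda$-core, whereas $\sigma(\gamma)=\tau>\gamma$. Lemma \ref{cond} therefore gives $H\lhd P$. Hence $H\lhd\bW$ and $\rho_{d+1}(H)=\lambda$.

The map $P_j\to P$ shows that $\tau_j\subseteq\Hull^P_{d+1}(\lambda_j\cup p)$. By elementarity, each element of $Z\cap\tau_j$ has a definition in this hull with parameters from $Z$. That definition works in $P^Z$, and hence in $H$. As $p\cap\lambda\subseteq\lambda_j$, (1) gives $Z\cap\tau_j\subseteq D_j(\gamma)$. \fin{(3)}

\step{4}{In Case B, $i$ has a critical point $\kappa$, and $i(\kappa)\ge\delta$.}

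If $\mathcal T$ were trivial, the $\tau_j$ would be successor cardinals of $W$. For large $j$ they lie above $\omega_k$ and have cofinality $\omega_1$, contrary to (C2). So $\kappa$ exists.

Suppose $\mu=i(\kappa)<\delta$. Then $\mu$ is a cardinal of $\bW$ above $\crit(\pi)$. The map $i$ sends $\kappa^{+W}$ cofinally to $\mu^{+\bW}$, so $\cf(\kappa^{+W})=\omega_1$ by $(*)$. By (C2), $\kappa<\omega_k$. Hence
\[ \pi\circ i:W|\kappa^{++W}\longrightarrow W|\pi(\mu)^{++W} \]
is elementary with critical point $\kappa$. By $(*)$ it is discontinuous at $\kappa^{+W}$. This contradicts Lemma \ref{square}. \fin{(4)}

The two remaining possibilities can now be treated together. From here on, $\kappa^+$ means $\kappa^{+\bW}$.

\step{5}{Suppose we are in Case B or $M$ is exceptional. Then there are $\kappa<\delta$, an iterable $M'\rhd\bW$ in which $\delta$ is a cardinal, a cofinal elementary map $e:\bW|\kappa^+\to M'$ with $\crit(e)=\kappa$ and $e(\kappa)\ge\delta$, and a finite set $s\subseteq[\delta,e(\kappa))$, with the following property. For large $j$, each of the objects below has the form $e(f)(a,s)$, with $f\in\bW|\kappa^+$ and $a\in[\lambda_j]^{<\omega}$:}
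\begin{enumerate}
\item[(a)] \emph{every ordinal below $\tau_j$;}
\item[(b)] \emph{for each $\alpha\in s$, the extender $w_\alpha$ derived from $e$ with support $\alpha\cup(s\setminus(\alpha+1))$.}
\end{enumerate}

In Case B, let $\kappa=\crit(i)$, let $e$ be the restriction of $i$, and let $s=\emptyset$. By (2), an ordinal below $\tau_j$ is $i(f)(a)$ with $a\in[\lambda_j]^{<\omega}$. By (4), we may take $f:[\kappa]^{<\omega}\to\kappa$.

Suppose $M$ is exceptional. Let $\kappa=\crit(F^M)$, and let $e$ be the ultrapower map of $M|\kappa^+$ by $F^M$. Take $t$ for $B$ as in Lemma \ref{dodd}, and put $s=i(t)\setminus\delta$. Let $j$ be so large that $\kappa^+$, $\rho_1(B)$ and the elements of $i(t)\cap\delta$ are below $\lambda_j$.

The representations in Lemma \ref{dodd}(i) are $\Sigma_1$ facts, and $i\res\rho_1(B)=\mathrm{id}$. So each element of $\mathrm{ran}(i)$ has the required form. By (2), so has each element of the range of $P_j\to M$. This gives (a).

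The statement that a given element of $B$ is a given restriction of $F^B$ is $\Pi_1$. So $i$ maps the extenders in Lemma \ref{dodd}(ii) to the corresponding restrictions of $F^M$. This gives (b). \fin{(5)}

Fix a large $j$, with $\lambda_j>\kappa^+$. For $l\in\{j,j+1\}$ and $\vartheta\le\kappa^+$, put
\[ \gamma_l(\vartheta)=\sup\bigl(\tau_l\cap\{e(f)(a,s): f\in\bW|\vartheta,\ a\in[\lambda_l]^{<\omega}\}\bigr). \]
This function is nondecreasing and continuous, and $\gamma_l(\kappa^+)=\tau_l$ by (5)(a).

For $\vartheta<\kappa^+$, the restriction $e\res(\bW|\vartheta)$ belongs to $M'$. Indeed, it is computed from an enumeration of $\bW|\vartheta$ in length $\kappa$ and the image of that enumeration. Hence $\gamma_l(\vartheta)<\tau_l$ and $\gamma_l\res\vartheta\in\bW$. In particular $\cf(\kappa^+)=\omega_1$.

Let $\mathcal C\in\bW$ be the club of those $\vartheta<\kappa^+$ such that the passive level of $\bW$ of height $\vartheta$ is elementary in $\bW|\kappa^+$. Discard an initial segment of $\mathcal C$, so that for $\vartheta\in\mathcal C$ we have $\gamma_{j+1}(\vartheta)>\lambda_{j+1}$, and $\bW|\vartheta$ contains functions representing the $w_\alpha$.

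\step{6}{If $\vartheta\in\mathcal C$ has cofinality $\omega$ in $\bW$, then $g_j(\gamma_{j+1}(\vartheta))\ge\gamma_j(\vartheta)$.}

Write $\lambda=\lambda_{j+1}$ and $\gamma=\gamma_{j+1}(\vartheta)$. Let $N$ be the first level of $\bW$ of height at least $\vartheta$ that projects to $\kappa$.

The ordinal $\vartheta$ does not index an extender. If it did, its $\bW$-cofinality would be the successor of that extender's critical point. So $\vartheta=\kappa^{+N}\in N$, and $\rho_{r+1}(N)=\kappa<\rho_r(N)$ for some $r$. Put $p=p_{r+1}(N)$.

Let $H$ be the $r$-ultrapower of $N$ by the extender derived from $e$ with support $\lambda\cup s$. Let $u:N\to H$ be the ultrapower map, and let $\sigma:H\to e(N)$ be the factor map. Every $\Sigma_r$ function of $N$ from $[\kappa]^{<\omega}$ to $\kappa$ lies in $\bW|\vartheta$. So $\mathrm{ran}(\sigma)\cap\tau_{j+1}=\gamma$, and $\gamma=\lambda^{+H}$.

Put $\bar s=\sigma^{-1}[s]$ and $q=u(p)\cup\bar s$. As $N$ is sound, $H=\Hull^H_{r+1}(\lambda\cup q)$.

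We check that $q$ is solid. The elements of $u(p)$ lie above those of $\bar s$, and they have witnesses because $u$ is an $r$-embedding. Now let $\alpha\in s$ and $\bar\alpha=\sigma^{-1}(\alpha)$. By the choice of $\mathcal C$, $w_\alpha=\sigma(\bar w)$ for some $\bar w\in H$. The map $\sigma$ is the identity on $\bW|\kappa^+$. So $\bar w$, restricted to $N$, is the extender derived from $u$ with support $\bar\alpha\cup(\bar s\setminus(\bar\alpha+1))$.

The factor map $\Ult_r(N,\bar w)\to H$ is an $r$-embedding. The theory required at $\bar\alpha$ can therefore be read off from $\Ult_r(N,\bar w)$. Both $N$ and $\bar w$ belong to the ZFC model $H|u(\kappa)$, so this theory belongs to $H$.

Thus $H$ is $\lambda$-sound, with parameter $q$. Since $\rho_{r+1}(e(N))=e(\kappa)>\lambda$, Lemma \ref{cond} gives $H\lhd e(N)$. Hence $H\lhd\bW$ and $\rho_{r+1}(H)=\lambda$.

Each $f\in\bW|\vartheta$ is in $\Hull^N_{r+1}(\kappa\cup p)$. So the ordinals used to define $\gamma_j(\vartheta)$ all lie in $\Hull^H_{r+1}(\lambda_j\cup q)$. Now apply (1). \fin{(6)}

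\step{7}{Under the hypothesis of (5), $(**)$ holds for large $j$.}

Let $\vartheta=\sup(Z\cap\kappa^+)$. It is a limit point of $\mathcal C$, and $\gamma_l(\vartheta)=\sup(Z\cap\tau_l)$ for $l=j,j+1$. Moreover $\gamma_{j+1}\res\vartheta$ is not eventually constant. If $\vartheta$ has cofinality $\omega$ in $\bW$, we are done by (6).

Otherwise $\gamma=\gamma_{j+1}(\vartheta)$ has the same $\bW$-cofinality as $\vartheta$. This cofinality is uncountable in $\bW$ and is at most $\kappa$. Let $c$ be the $\bW$-least club in $\gamma$ of that order type. Then $c\subseteq D_j(\gamma)$.

The set of $\vartheta'\in\mathcal C\cap\vartheta$ with $\gamma_{j+1}(\vartheta')\in c$ belongs to $\bW$ and contains a club of $\vartheta$ in $\bW$. So it has cofinally many elements $\vartheta'$ of $\bW$-cofinality $\omega$. For each of them, (6) gives
\[ g_j(\gamma)\ge g_j(\gamma_{j+1}(\vartheta'))\ge\gamma_j(\vartheta'). \]
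By continuity, $g_j(\gamma)\ge\gamma_j(\vartheta)$. \fin{(7)}

Claims (3) and (7) cover all cases. \fin{(Theorem \ref{unb})}

\section{Obtaining inner models with Woodin cardinals}

Mutual stationarity is used only through the following lemma.

\begin{lemma}\label{pigeon}
Assume $\MS_m$ with $m\ge1$, and let $k>m$ and $z\in H_\theta$. Let $\tau_j<\aw$ be limit ordinals with $\cf(\tau_0)>\omega_k$ and $\cf(\tau_{j+1})>|\tau_j|$. Let $g_j:\tau_{j+1}\to\tau_j$ be any functions.

Then there is a $k$-approachable $X$ with $z\in X$ such that for each $j$ there are $\eta_j\in X\cap\tau_j$ and a club $C_j\subseteq X$ of $\sup(X\cap\tau_{j+1})$ with $g_j[C_j]\subseteq\eta_j$.
\end{lemma}

\pf Let $n>k$. By Shelah's theorem \cite{Sh}, $\omega_n\cap\Cof({<}\omega_{n-1})$ is a union of $\omega_{n-1}$ sets, each carrying a partial square. This means a sequence of clubs $K_\delta\subseteq\delta$ of order type $<\omega_{n-1}$ such that $K_\gamma$ is defined and equals $K_\delta\cap\gamma$ whenever $\gamma$ is a limit point of $K_\delta$.

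Choose a stationary $S_n\subseteq\omega_n\cap\Cof(\omega_m)$ inside one of these sets, on which $\ot(K_\delta)$ is constant. Fix a normal cofinal map from $\omega_m$ into that order type. Composing it with the enumeration of $K_\delta$ gives a normal cofinal map $c_\delta:\omega_m\to\delta$.

If $\omega_n=\cf(\tau_{j+1})$, fix a normal cofinal $h_j:\omega_n\to\tau_{j+1}$. For $\delta\in S_n$, the set $g_j[h_j[\mathrm{ran}(c_\delta)]]$ is bounded in $\tau_j$. Since $|\tau_j|<\omega_n$, we can shrink $S_n$ so that a single $\eta_j<\tau_j$ is a strict bound for all $\delta\in S_n$. For $m<n\le k$, let $S_n=\omega_n\cap\Cof(\omega_m)$.

Expand $H_\theta$ by constants for $z$ and for all the sequences just chosen. Hulls are taken in this structure. By $\MS_m$ there is an elementary substructure $X'$ with $\delta_n=\sup(X'\cap\omega_n)\in S_n$ for all $n>m$. Adding $\omega_k$ to a hull does not change its supremum below $\omega_n$ for $n>k$. So we may assume $\omega_k\subseteq X'$.

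Let $n>k$, and suppose $\alpha<\delta_n$ is a limit point of $X'$ that is not in $X'$. Then $\min(X'\setminus\alpha)$ has cofinality $\omega_l$ for some $l>k$, and $\cf(\alpha)=\cf(\delta_l)=\omega_m$. So $X'$ contains all its limit points below $\delta_n$ that have countable cofinality. In particular it contains cofinally many limit points of $K_{\delta_n}$. By coherence, all proper initial segments of $c_{\delta_n}$ belong to $X'$.

For limit $\alpha\le\omega_m$, let $X_\alpha\subseteq X'$ be the hull of
\[ \omega_k\cup\{c_{\delta_n}\res\beta: n>k,\ \beta<\alpha\}. \]
If $m=1$, take $\alpha=\omega_1$. If $m>1$, then $\sup(X_\alpha\cap\omega_n)<\delta_n$ for $\alpha<\omega_m$ and $n>k$. So for club many $\alpha$ we have $\sup(X_\alpha\cap\omega_n)=\sup c_{\delta_n}[\alpha]$ for all $n>k$. Take such an $\alpha$ of cofinality $\omega_1$.

Put $X=X_\alpha$, and let $f\in X$ be a normal cofinal map from $\omega_1$ to $\alpha$. The functions $c_{\delta_n}\circ f$ and the families $\mathcal A_n=\{c_\delta\circ f:\delta\in S_n\}$ show that $X$ is $k$-approachable. Finally let $C_j=h_j[c_{\delta_n}[\alpha]]$, where $\omega_n=\cf(\tau_{j+1})$. \fin{}

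\noindent\textbf{Proof of Theorem \ref{nocore}: }
Suppose $W$ is core-like. By Lemma \ref{pigeon}, for every large $k$ there is a $k$-approachable $X$ containing $W$. So by Lemmas \ref{Q} and \ref{Qbar}, $Q(W)$ exists and does not project below $\aw$. Let $A$ be an unreflected set definable over it.

Fix $k>\max(m,k_0)$. By Lemma \ref{cut}, choose $A$-cutpoints $\lambda_j$ with $\lambda_0>\omega_{k+1}$ and $|\lambda_{j+1}|>|\tau_j|$, where $\tau_j=\lambda_j^{+W}$. Define $g_j$ as in Section 3. By (C2), the $\tau_j$ satisfy the hypotheses of Lemma \ref{pigeon}. Apply that lemma with $z=(W,A,(\lambda_j)_{j<\omega})$. The resulting $X$ contradicts Theorem \ref{unb}. \fin{}

It remains to produce core-like premice. A \emph{mouse operator} $F$ assigns to each bounded $a\subseteq\aw$ coding a fixed real $z$ the least sound iterable $a$-mouse satisfying a fixed sentence about $z$. As usual, $F$ is required to relativize well. The $F_\alpha$, when total, are operators of this kind. They are obtained by the operations used at successor stages and at stages of countable cofinality in a core model induction \cite{St05,BS}.

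For bounded $E\subseteq\aw$, let $N_E=L^F_{\aw}[E]$ be the minimal $F$-closed model of height $\aw$ over $E$. It satisfies GCH above $\sup E$.

\begin{fact}[Core model theory]\label{K}
Let $F$ be a mouse operator, let $x$ code its parameter, and suppose that $F^+(x)$ does not exist. Fix $k_0$ with $\omega_{k_0}\ge|x|^{+++}$. In each $N_E$ containing $x$, the core model $K=K(x)$ exists and has the following properties.
\begin{enumerate}
\item[(a)] $K$ is tame and has no Woodin cardinals. Its levels are iterable by the strategy whose $Q$-structures are provided by $F$.
\item[(b)] $\cf(\lambda^{+K})\ge|\lambda|$ for all $K$-cardinals $\lambda\ge\omega_{k_0}$.
\item[(c)] $K$ is unchanged by set forcing. For regular $\kappa\ge\omega_{k_0}$, $K|\kappa$ is defined over $H_\kappa$ by a fixed formula with parameter $x$.
\item[(d)] The following holds also in set generic extensions. Let $\varepsilon>\omega_{k_0}$ be regular, and let $\lambda$ be a $K$-cardinal of size $\varepsilon$. Let $(y_\xi)_{\xi<\varepsilon}$ be a continuous increasing chain of sets of size $<\varepsilon$ with union $K|\lambda$. Then for all $\xi$ of cofinality $\omega_1$ in some club, the collapse of $y_\xi$ is an initial segment of a normal iterate of $K$.
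\end{enumerate}
\end{fact}

Parts (a) and (c) are from \cite{St96,JS}, and (b) is the weak covering theorem \cite{MSS,MS}. Part (d) is the main step in the proof of that theorem: the collapsed model does not move in its comparison with $K$. It is proved in \cite{MSS} for countably closed hulls and in \cite{MS} for hulls from an internally approachable chain. The measurable cardinal assumed in the earlier papers is removed in \cite{JS}.

These sources work below one Woodin cardinal. We use their standard relativization to a mouse operator, the $K$-existence dichotomy, as in \cite{St05,BS,MSW}. The hypothesis on $F^+(x)$ passes to $N_E$, because the strategy of that mouse is determined by $F$.

\begin{lemma}\label{glue}
Under the hypotheses of Fact \ref{K}, there is a core-like premouse over $x$.
\end{lemma}

\pf Call $N_E$ \emph{$l$-rich} if $E\subseteq\omega_l$, $x\in N_E$, and $H_{\omega_l}^{N_E}\prec H_{\omega_l}$. For $l>k_0$, each element of $H_{\omega_l}$ belongs to an $l$-rich model. To see this, build a transitive $U\prec H_{\omega_l}$ of size $\omega_l$ containing it and $x$, together with a set $E\subseteq\omega_l$ that codes $U$ and has all its proper initial segments in $U$. Then $H_{\omega_l}^{N_E}=U$, by condensation for $F$.

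By Fact \ref{K}(c), all $l$-rich models have the same $K|\omega_l$, and these premice cohere as $l$ grows. Let $W$ be their union. Each instance of (C1) or (C2) is first order over some $H_{\omega_l}$, so it passes from rich models to $V$.

\step{1}{$W$ satisfies (C3).}

Let $X$ be $k$-approachable, as witnessed by $c_n$ and $\mathcal A_n$, with $W\in X$. Fix $l>k+1$. Take an $(l+2)$-rich model $N\in X$ containing $\mathcal A_n$ for $k<n\le l$. (We may assume that each $\mathcal A_n$ consists of functions from $\omega_1$ to $\omega_n$.) Then these $c_n$ belong to $N$.

Fix $h\in N\cap X$ such that $h(\beta,\cdot)$ maps $|\beta|$ onto $\beta$ for each $\beta<\omega_l$. Let $Z_\alpha$ be the closure of $\omega_k\cup\bigcup_{k<n\le l}c_n[\alpha]$ under $h$. Induction on $n$ shows that $X\cap\omega_l=\bigcup_{\alpha<\omega_1}Z_\alpha$. The sequence $(Z_\alpha)$ is in $N$, and its proper initial segments are in $X$. We identify $W|\omega_l$ with $\omega_l$ by its canonical enumeration.

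Work in $N$ with $\mathbb P=\mathrm{Col}(\omega_{k+1},\omega_l)$. Let $(\dot y_\xi)_{\xi<\omega_{k+1}}$ and $\dot C$ be names in $X$ for a chain with union $W|\omega_l$ and a club as in Fact \ref{K}(d). Recursively choose the least triple $(p_\alpha,\xi_\alpha,y_\alpha)$ such that:
\begin{itemize}
\item $p_\alpha$ extends all earlier conditions, and $\xi_\alpha$ exceeds all earlier ordinals;
\item $Z_\alpha\subseteq y_\alpha$;
\item $p_\alpha$ forces $\xi_\alpha\in\dot C$ and $\dot y_{\xi_\alpha}=\check y_\alpha$.
\end{itemize}
Each triple is in $X$. As $|y_\alpha|\le\omega_k$, we have $y_\alpha\subseteq X$.

Let $\xi=\sup_\alpha\xi_\alpha$, which has cofinality $\omega_1$. A lower bound of the $p_\alpha$ forces $\xi\in\dot C$ and $\dot y_\xi=X\cap W|\omega_l$. So in a generic extension of $N$, the collapse of $X\cap W|\omega_l$ is an initial segment of a normal iterate of $W$.

The shortest such tree is determined by least disagreements and by $F$. It is therefore the same in that extension, in $N$ and in $V$. As $l$ grows, these trees extend one another. Their union has size at most $\omega_k$. After adding a final branch if necessary, it witnesses (C3). \fin{(1)}

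\step{2}{$W$ satisfies (C4).}

Let $P$ be a collapse as in (C4), of height $\delta$, and suppose that no initial segment of $F(P)$ kills $\delta$. Then $\delta$ is Woodin, and so regular, in $J_1(F(P))$. There we can form a sufficiently elementary hull of $F(P)$ that meets $\delta$ in a cardinal $\gamma<\delta$ of $P$. It collapses to $F(P|\gamma)$, in which $\gamma$ is Woodin.

Since $\gamma$ is not Woodin in $P$, comparison above $\gamma$ gives $F(P|\gamma)\unlhd Q(P|\gamma)\lhd P$. By elementarity, $W$ has an initial segment $R$ with a Woodin cardinal $\gamma'$ such that $R=F(R|\gamma')$. This segment is iterable, so $F^+(x)$ exists, a contradiction. \fin{(2) and Lemma}

\noindent\textbf{Proof of Theorem \ref{main}: }
We argue by induction on $\alpha$.

Suppose $x^\sharp$ does not exist. Then $W=L_{\aw}[x]$ is core-like. Indeed, (C2) is Jensen's covering lemma and (C3) is condensation. Clauses (C1) and (C4) are trivial, because there are no extenders. This contradicts Theorem \ref{nocore}, so $F_0$ is total.

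If $F_\alpha$ is total and $F_\alpha^+(x)$ does not exist, then Lemma \ref{glue} again contradicts Theorem \ref{nocore}. So $F_{\alpha+1}$ is total.

Let $\lambda$ be a countable limit ordinal coded by $x$. The mice $F_\alpha(x)$, $\alpha<\lambda$, are sound and project to $x$, so they are initial segments of one another. Their union $P$ is coded by a bounded subset of $\aw$, so it has a sharp. Regard this sharp as an active $x$-premouse. An iteration of it either uses only the top measure and its images, or drops to an image of a proper initial segment of $P$. So it is iterable, and $F_\lambda(x)$ exists. \fin{}

\noindent\textbf{Proof of Corollary \ref{det}: }
By \cite[Theorems 2.4 and 4.4]{AMS}, $\sigma$-projective determinacy holds provided that, for each $\alpha<\omega_1$ and a cone of reals $x$, there is an $\omega_1$-iterable $x$-premouse of class $S_\alpha$. Theorem \ref{main} supplies these premice. \fin{}

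An inner model with one Woodin cardinal can be obtained without relativizing the core model theory. If there is no such model, let $W=K|\aw$, with $K$ as in \cite{JS}. Then $Q(W)\lhd K$, which gives (C4). Claim (1) of Lemma \ref{glue} applies with $V$ in place of $N$. So $W$ is core-like, contrary to Theorem \ref{nocore}.

Our proof shows that $\MS_m$ implies the existence of $F^+$ for every mouse operator $F$ defined on all bounded subsets of $\aw$. To reach $\mathrm{AD}^{L(\mathbb R)}$ by a core model induction, one would also have to extend operators from countable sets to all such subsets, at stages of uncountable cofinality and at the ends of gaps. We have not proved that $\MS_m$ allows this.

\end{document}
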